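# Johansen's Cointegration Test under Arbitrary Error Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error distributions for which Johansen's test of cointegration rank is asymptotically valid. The model is a vector autoregression of any fixed dimension, order and rank, with an intercept, a restricted linear trend and i.i.d. errors. No moment, symmetry or tail condition is imposed. The trace statistic has its tabulated limit if and only if the shocks to the common trends lie in the generalized domain of attraction of the normal law, whatever the distribution of the other shocks. In every other case the test over-rejects at all sufficiently small nominal levels, along some sequence of sample sizes. A permutation calibration of the same statistic is shown to have asymptotically exact size for every non-degenerate error distribution. The characterization is also established for the augmented Dickey–Fuller test.

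**Keywords:** Cointegration, Domain of attraction, Heavy tails, Permutation test, Self-normalization, Unit root.

## 1 Introduction

The number of cointegrating relations in a vector autoregression is usually chosen by the likelihood ratio test of Johansen (1991, 1995). Although derived from a Gaussian likelihood, its tabulated limit applies whenever the errors are i.i.d. with finite variance. For many financial series that assumption is doubtful. Under errors attracted to a non-normal stable law, different limits were obtained by Chan and Tran (1989) and Phillips (1990) for the statistics of Dickey and Fuller (1979), by Caner (1998) for cointegration tests, and by She and Ling (2020) for estimators of error correction models. These results leave open the question of exactly when the usual tables may be used. An error law need not belong to any domain of attraction, and its tails may differ between directions.

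For Student's statistic the corresponding question was answered by Giné, Götze and Mason (1997): the limit is standard normal only for centred laws in the normal domain of attraction. Giné and Götze (2004) treated symmetric random vectors, and Csörgő, Szyszkowicz and Wang (2003) the self-normalized partial sum process. Convergence of a unit root statistic constrains only one nonlinear functional of that process, so these converses do not apply to it. We know of no earlier converse for a unit root or cointegration test, and we supply one here.

A second question is what to do when the tables fail. The bootstrap tests of Swensen (2006) and Cavaliere, Rahbek and Taylor (2012) are justified under moment conditions. Stable domains of attraction with unknown index are covered by Cavaliere, Georgiev and Taylor (2018) for one series with symmetric errors, and by Barigozzi, Cavaliere and Trapani (2024) for estimating the number of common trends. Like LePage and Podgórski (1996) and Cavaliere, Georgiev and Taylor (2016), we condition on the unordered errors, so that only a random permutation remains. After a matrix normalization, all the bounds we need are free of the error scales, however unequal. This yields both the converse and a test whose validity needs no assumption on the tails.

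Section 2 describes the model and the tests, and Section 3 states the main results. Unit root testing is treated in Section 4. Section 5 gives examples and Section 6 concludes. All proofs are in the Appendix.

## 2 Methods

### 2.1 Setting

Let the $p\times1$ series $y_t$ satisfy
$$\Delta y_t=\alpha(\beta'y_{t-1}+\gamma t)+\sum_{i=1}^{k-1}\Gamma_i\Delta y_{t-i}+\mu+\varepsilon_t,\qquad t=1,\dots,n,\tag{2.1}$$
with fixed initial values, where $\alpha$ and $\beta$ are $p\times r$ of rank $r$. Put $m=p-r$, and let the columns of $\alpha_\perp$ be a basis of the orthogonal complement of those of $\alpha$. The $m$ common trends are driven by
$$\eta_t=\alpha_\perp'\varepsilon_t.$$

An i.i.d. sequence $\eta_t$ is in the *generalized domain of attraction of the normal law*, written $\eta_1\in\mathrm{GDAN}$, if $A_n(\sum_{t\le n}\eta_t-b_n)\to_d N(0,I_m)$ for some constant matrices $A_n$ and vectors $b_n$; see Hahn and Klass (1980). For a non-degenerate scalar variable, this means that $E\{\eta_1^2\,1(|\eta_1|\le x)\}$ is slowly varying.

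Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $P_{\mathcal V}$ is the orthogonal projection on a subspace $\mathcal V$.

### 2.2 The trace test

Let $R_0$ and $R_1$ be the matrices of residuals from regressing $\Delta y_t$ and $(y_{t-1}',t)'$, respectively, on $1,\Delta y_{t-1},\dots,\Delta y_{t-k+1}$. Let $\hat\lambda_1\ge\dots\ge\hat\lambda_p$ be their squared canonical correlations. The trace statistic is
$$LR_n(r)=-n\sum_{i=r+1}^p\log(1-\hat\lambda_i).$$
Statistics may be defined arbitrarily when a required matrix is singular; this will have probability tending to zero.

Let $B$ be an $m$-dimensional standard Brownian motion, $\phi(u)=\sqrt{12}(u-1/2)$, and $\tilde B=B-\int B-\phi\int\phi B$, with integrals over $[0,1]$. The tabulated limit is
$$T_\infty=\|g_\infty\|^2+\operatorname{tr}(N_\infty'Q_\infty^{-1}N_\infty),$$
where $g_\infty=\int\phi\,dB$, $N_\infty=\int\tilde B\,dB'$ and $Q_\infty=\int\tilde B\tilde B'$.

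### 2.3 Determining critical values by permutation

Call an $n\times m$ matrix a *frame* if its columns are orthonormal and each sums to zero. Let $D$ be the $n\times n$ matrix with $D_{ts}=1(s<t)$. Let $P$ be the projection on the constant and linear sequences, and $\tau$ the centred linear trend of unit length. For a frame $H$ define
$$g=\sqrt n\,H'\tau,\qquad N=H'D'(I-P)H,\qquad Q=n^{-1}H'D'(I-P)DH,$$
$$T(H)=\|g\|^2+\operatorname{tr}(N'Q^{+}N)=n\|P_{\mathcal R}H\|^2.\tag{2.2}$$
Here $Q^+$ is the Moore–Penrose inverse, and $\mathcal R$ is spanned by $\tau$ and the columns of $(I-P)DH$.

Let $\hat H$ be the frame of canonical variates of $R_0$ belonging to $\hat\lambda_{r+1},\dots,\hat\lambda_p$. Write $\hat H_\pi$ for $\hat H$ with its rows reordered by a uniform random permutation $\pi$. Let $U$ and $U^*$ be uniform on $(0,1)$, with $\pi$, $U$, $U^*$ and the data independent. Define the $p$-value
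$$\hat p_n(r)=\Pr\{T(\hat H_\pi)+n^{-1/4}U^*\ge LR_n(r)+n^{-1/4}U\mid \text{data},\,U\}.\tag{2.3}$$
The vanishing uniform terms serve only to break near-ties. Computing (2.3) requires no refitting of the autoregression.

## 3 Asymptotic Properties

We use one condition, with $p$, $k$ and the coefficients fixed as $n\to\infty$.

**Condition 1.**

(i) The polynomial $\det\{(1-z)I-\alpha\beta'z-\sum_i\Gamma_i(1-z)z^i\}$ has a zero of order $m$ at $z=1$ and no other zero in $|z|\le1$.

(ii) The $\varepsilon_t$ are i.i.d., and their law is not concentrated on an affine hyperplane.

Part (i) is the usual $I(1)$ condition. Part (ii) does not require even a logarithmic moment, so $\Delta y_t$ need not have a stationary version.

In the theorems, $H$ is the frame with rows
$$h_t=\Big\{\sum_{s=1}^n(\eta_s-\bar\eta)(\eta_s-\bar\eta)'\Big\}^{-1/2}(\eta_t-\bar\eta).$$

**Theorem 1.** *Let Condition 1 hold.*

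*(i) If $r\ge1$, then $\Pr(\hat\lambda_r\ge c)\to1$ for some $c>0$ that does not depend on the error law.*

*(ii) If $m\ge1$, then $LR_n(r)=T(H)+O_p(n^{-1/2})$. Moreover $\|\hat H\hat O-H\|=O_p(n^{-1/2})$ for some orthogonal matrix $\hat O$.*

*(iii) If $m\ge1$, then $\limsup_n\Pr\{LR_n(r)>x\}\le C_mx^{-1/2}$ for all $x>0$, where $C_m$ depends only on $m$.*

Thus the statistic is always bounded in probability under the null hypothesis, and its limiting behaviour depends only on the law of $\eta_1$.

**Theorem 2.** *Let Condition 1 hold with $m\ge1$. The following are equivalent.*

*(a) $\eta_1\in\mathrm{GDAN}$.*

*(b) $LR_n(r)\to_d T_\infty$.*

*(c) There are arbitrarily large $x$ with $\limsup_n\Pr\{LR_n(r)>x\}\le\Pr(T_\infty\ge x)$.*

*If they fail, there are $C,c>0$ such that, for all large $x$,*
$$\limsup_{n\to\infty}\Pr\{LR_n(r)>x\}\ge e^{-C\sqrt x\log x},\qquad\text{whereas}\qquad\Pr(T_\infty\ge x)\le e^{-cx}.\tag{3.1}$$

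**Remark 1.** Suppose $\eta_1\notin\mathrm{GDAN}$. By (3.1), for any $\kappa>0$ the upper limit of the size at nominal level $a$ exceeds $a^\kappa$ once $a$ is small enough. Symmetry of the errors gives no protection. This contrasts with Student's statistic, whose limit laws under symmetry always have sub-Gaussian tails.

**Remark 2.** The proof of Theorem 1 approximates $n\hat\lambda_{r+1},\dots,n\hat\lambda_p$ by the eigenvalues of $gg'+N'Q^{-1}N$. The largest of these lies between $T(H)/m$ and $T(H)$. Hence Theorem 2 also holds for the maximum eigenvalue test, with its own tabulated limit.

**Theorem 3.** *Let Condition 1 hold.*

*(i) If $m\ge1$, then $\Pr\{\hat p_n(r)\le a\}\to a$ for every $a\in(0,1)$.*

*(ii) For $j<r$, $\hat p_n(j)\to0$ in probability.*

*(iii) If $m\ge1$ and $\eta_1\in\mathrm{GDAN}$, the conditional law of $T(\hat H_\pi)$ given the data converges weakly, in probability, to the law of $T_\infty$.*

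**Remark 3.** Testing $j=0,1,\dots$ in turn at level $a$ therefore selects a true rank $r<p$ with probability tending to $1-a$, for every error law in Condition 1. By (iii), the permutation distribution reproduces the tables whenever they are correct.

## 4 Unit root tests

Take $p=1$ and $r=0$. Let $t_n$ be the $t$-ratio of $y_{t-1}$ in the regression of $\Delta y_t$ on $1,t,y_{t-1},\Delta y_{t-1},\dots,\Delta y_{t-k+1}$. Its tabulated limit is $t_\infty=N_\infty/\sqrt{Q_\infty}$. Outside the normal domain of attraction this limit fails in the left tail, which is the one used for testing.

**Theorem 4.** *Under Condition 1 with $p=1$ and $r=0$, the following are equivalent.*

*(a) $\varepsilon_1$ is in the domain of attraction of the normal law.*

*(b) $t_n\to_d t_\infty$.*

*(c) There are arbitrarily large $x$ with $\limsup_n\Pr(t_n<-x)\le\Pr(t_\infty\le-x)$.*

## 5 Examples

**Example 1.** Let $\varepsilon_t=u_t+\alpha v_t$ satisfy Condition 1(ii), where $u_t$ has finite variance and $v_t$ has any distribution, for instance Cauchy. The two may be dependent. Then $\eta_t=\alpha_\perp'u_t$, so the tables are valid, although every observed series may have infinite mean.

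**Example 2.** Let $m=1$, and let $\eta_1$ take the values $\pm x_j$, where $x_j=2^{j^2}$ and $j\ge1$, with probabilities proportional to $2^j/x_j^2$. This law is symmetric and has all moments of order below two. Its truncated second moment asymptotically doubles at each $x_j$, so it is not slowly varying and (3.1) applies.

**Example 3.** Let $m=1$ and let $\Pr(|\eta_1|>x)$ be slowly varying. The largest $|\eta_t|$ then dominates the sum of the others (Darling, 1952). By Lemma 6 below, $H$ may be replaced by the centred and normalized indicator of its date. Evaluating (2.2) gives
$$LR_n(r)\to_d\frac1U-1+\frac{3U^2}{U^3+(1-U)^3},$$
with $U$ uniform on $(0,1)$. The limiting size at critical value $x$ is at least $1/(1+x)$. The 5% and 1% critical values are 12.52 and 16.55 (MacKinnon, Haug and Michelis, 1999), for which this bound is about 7.4% and 5.7%.

## 6 Conclusions

In model (2.1), the tabulated limit of Johansen's test is correct exactly when the shocks to the common trends obey a matrix-normalized central limit theorem. Permuting the last canonical variates gives the correct asymptotic size without that requirement.

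The converse concerns the whole limit law, or small levels. It does not rule out correct size at one particular level. We have not treated dependent errors or other specifications of the deterministic terms.

## 7 Appendix: Technical proofs

Constants $C$ and $c$ may change from line to line, and $\delta=n^{-1/2}$. Let $\mathcal G$ be the $\sigma$-field generated by the unordered sample $\varepsilon_1,\dots,\varepsilon_n$. Given $\mathcal G$, the errors appear in uniformly random order.

### 7.1 Random permutations

**Lemma 5.** *Let $X$ and $Y$ be fixed matrices with $n\ge4$ rows and zero column sums. For any vector $a$ and any $n\times n$ matrix $A$,*
$$E\|X_\pi'a\|^2\le\frac{\|a\|^2\|X\|^2}{n-1},\qquad \big(E\|X_\pi'AY_\pi\|^2\big)^{1/2}\le C\Big(\max_t|A_{tt}|+\frac{\|A\|}{n}\Big)\|X\|\|Y\|,$$
*where $C$ is absolute.*

*Proof.* It suffices to consider single columns $x,y$ of unit length. The first bound follows from $Ex_{\pi(s)}^2=1/n$ and $Ex_{\pi(s)}x_{\pi(t)}=-1/\{n(n-1)\}$ for $s\ne t$.

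In the second bound the diagonal contributes at most $\max_t|A_{tt}|$, so assume it is zero. Suppose $s,t,s',t'$ take $j$ distinct values. By inclusion–exclusion,
$$n(n-1)\cdots(n-j+1)\,E\,x_{\pi(s)}y_{\pi(t)}x_{\pi(s')}y_{\pi(t')}$$
is a combination, with bounded coefficients, of products of the sums $\sum_ix_i^ay_i^b$. Such a sum vanishes if $a+b=1$ and has modulus at most one if $a+b\ge2$. The expectation is therefore $O(n^{-j})$. By the Cauchy–Schwarz inequality, the sum of $|A_{st}A_{s't'}|$ over these index sets is at most $Cn^{j-2}\|A\|^2$ for $j=2,3,4$. Summing over $j$ completes the proof. $\square$

**Lemma 6.** *Let $H$ and $H^*$ be fixed frames, and let $(g,N,Q)$ and $(g^*,N^*,Q^*)$ be computed from $H_\pi$ and $H^*_\pi$. With $C$ depending only on $m$,*
$$E(\|g\|^2+\|N\|^2)\le C,\qquad \Pr\{\lambda_{\min}(Q)<u\}\le C(u+1/n),\tag{7.1}$$
$$E(\|g^*-g\|^2+\|N^*-N\|^2+\|Q^*-Q\|^2)\le C\|H^*-H\|^2.\tag{7.2}$$

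*Proof.* Since $|P_{st}|\le4/n$, the entries of $(I-P)D$ are bounded by 5. Those of $n^{-1}D'(I-P)D$ are bounded by 1. Lemma 5 gives (7.2) and the first part of (7.1).

For the second part let $w=\lceil16un\rceil$. We may assume $w\le n/4$, since otherwise the bound is trivial. Define
$$(\Lambda z)_t=z_{t+2w}-2z_{t+w}+z_t,\qquad t\le n-2w.$$
Then $\Lambda P=0$ and $\Lambda$ has operator norm at most 4. Hence $16nQ\succeq H_\pi'AH_\pi$, where $A=(\Lambda D)'\Lambda D$.

Each row of $\Lambda D$ has $2w$ consecutive entries $\pm1$ and is zero elsewhere. Thus $|A_{st}|\le2w$, and $A_{st}=0$ for $|s-t|\ge2w$. Also $A_{tt}=2w$ except at no more than $4w$ indices. Separating diagonal and off-diagonal terms gives $H_\pi'AH_\pi=2wI-Z_1+Z_2$, where
$$Z_1\succeq0,\qquad E\operatorname{tr}Z_1\le8mw^2/n,\qquad E\|Z_2\|^2\le Cw^3/n,$$
the last by Lemma 5. With probability at least $1-Cw/n$, both $Z_i$ have norm at most $w/2$. Then $Q\succeq(w/16n)I\succeq uI$. $\square$

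**Lemma 7.** *If a sequence of fixed frames has $\max_t\|h_t\|\to0$, then $(g,N,Q)$, computed from $H_\pi$, converges in distribution to $(g_\infty,N_\infty,Q_\infty)$.*

*Proof.* We use the combinatorial central limit theorem of Motoo (1957): if an array $c_{ti}$ has zero row and column sums, $\max|c_{ti}|\to0$ and $n^{-1}\sum c_{ti}^2\to\sigma^2$, then $\sum_tc_{t\pi(t)}\to_dN(0,\sigma^2)$.

Divide $(0,1]$ into $\ell$ equal intervals, and group the indices $t$ by the interval containing $t/n$. Apply the theorem to $c_{ti}=(a_t-\bar a)'h_i$, with $a_t$ constant on groups. It shows that the group sums of the rows of $H_\pi$ converge jointly to the increments of the bridge $B^\circ(u)=B(u)-uB(1)$.

Put
$$\kappa(u,v)=1(u>v)-(1-v)-\phi(u)\int_v^1\phi.$$
Up to $O(1/n)$, the coefficients of the forms $g$, $N$ and $Q$ are, respectively,
$$\phi(t/n),\qquad\kappa(t/n,s/n),\qquad\int\kappa(u,s/n)\kappa(u,t/n)\,du.$$
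Replace $s/n$ and $t/n$ by the left endpoints of their intervals. This changes every coefficient by $O(1/\ell)$, apart from $O(n^2/\ell)$ bounded off-diagonal coefficients of $N$. By Lemma 5 the resulting error is $O(\ell^{-1/2})$ in $L^2$, uniformly in $n\ge\ell$.

The modified forms are fixed polynomials in the group sums. Their limits as $n\to\infty$ are Itô–Riemann sums, which converge as $\ell\to\infty$ to $\int\phi\,dB^\circ$, $\int\tilde B\,dB^{\circ\prime}$ and $\int\tilde B\tilde B'$. Since $\int\phi=0$ and $\int\tilde B=0$, we may replace $dB^\circ$ by $dB$. $\square$

### 7.2 Proof of Theorem 1

**Step 1: normalization.** Let $s_t$ stack $\beta'y_t+\gamma(t+1)$ and $\Delta y_t,\dots,\Delta y_{t-k+2}$. Its dimension is $q=r+p(k-1)=pk-m$; statements about $s_t$ are void if $q=0$. By (2.1),
$$s_t=\Phi s_{t-1}+G\varepsilon_t+f$$
for constant $\Phi$, $G$ and $f$.

In the coordinates $(s_t,\beta_\perp'y_t)$, the companion matrix of (2.1) is block triangular with diagonal blocks $\Phi$ and $I_m$. So Condition 1(i) implies that $\Phi$ has spectral radius below one. The pair $(\Phi,G)$ is controllable, because $k$ successive errors can give $y_1,\dots,y_k$ any values.

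Let $V=\sum_t(\varepsilon_t-\bar\varepsilon)(\varepsilon_t-\bar\varepsilon)'$. We have
$$V\succeq\tfrac12\sum_{j\le n/2}(\varepsilon_{2j}-\varepsilon_{2j-1})(\varepsilon_{2j}-\varepsilon_{2j-1})'.\tag{7.3}$$
By Condition 1(ii), truncation and the law of large numbers, $\|V^{-1/2}\|=O_p(\delta)$. We work on the event that $V$ is invertible. Define the $\mathcal G$-measurable matrices
$$K=\sum_{j\ge0}\Phi^jGVG'\Phi'^j,\qquad\Phi_*=K^{-1/2}\Phi K^{1/2},\qquad G_*=K^{-1/2}GV^{1/2}.$$
Controllability gives $\|K^{-1/2}\|=O_p(\delta)$. Since $\Phi_*\Phi_*'+G_*G_*'=I$, both $\Phi_*$ and $G_*$ are contractions.

By the Cayley–Hamilton theorem, $\Phi^j=\sum_{i<q}c_{ji}\Phi^i$. The $c_{ji}$ are entries of the $j$th power of the companion matrix of the characteristic polynomial of $\Phi$, so they decay geometrically in $j$. The same identity holds for $\Phi_*$. Hence
$$\|\Phi_*^j\|\le C\varrho^j,\tag{7.4}$$
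with $\varrho<1$ and $C$ depending on $\Phi$ but not on $V$.

Let $\mathsf E$ be the frame with rows $e_t=V^{-1/2}(\varepsilon_t-\bar\varepsilon)$. Extend $e_t$ periodically in $t$, and put $x_t=\sum_{j\ge0}\Phi_*^jG_*e_{t-j}$. With $s^*=(I-\Phi)^{-1}(G\bar\varepsilon+f)$, for $0\le t\le n$,
$$K^{-1/2}(s_t-s^*)=x_t+\Phi_*^td,\qquad d=K^{-1/2}(s_0-s^*)-x_0.\tag{7.5}$$

We have $E(\|e_t\|^2\mid\mathcal G)=p/n$. Thus $x_0$ and $V^{-1/2}\bar\varepsilon=V^{-1/2}\varepsilon_1-e_1$ are $O_p(\delta)$. Also
$$K^{-1/2}s^*=(I-\Phi_*)^{-1}(G_*V^{-1/2}\bar\varepsilon+K^{-1/2}f).$$
So $d=O_p(\delta)$ by (7.4), and the last term of (7.5) has total $\ell^2$ norm $O_p(\delta)$.

**Step 2: angles between subspaces.** Regard each variable as a vector indexed by $t=1,\dots,n$. Define the following spans of centred variables:

- $\mathcal S$ is spanned by $s_{t-1}$;
- $\mathcal W$ is spanned by $s_{t-1}$ and $\varepsilon_t$;
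- $\mathcal A$ is spanned by $\Delta y_t,\dots,\Delta y_{t-k+1}$;
- $\mathcal B$ is spanned by $t,y_{t-1},\Delta y_{t-1},\dots,\Delta y_{t-k+1}$.

By (2.1), $\mathcal A\subset\mathcal W$ and the columns of $H$ lie in $\mathcal A$.

Apply Lemma 5, given $\mathcal G$, to cyclic shift matrices. It shows that $\sum_te_te_{t-j}'$ has conditional $L^2$ norm at most $C\delta$ unless $n$ divides $j$, in which case it equals $I$. Summing with the weights (7.4) gives, for fixed $j\ge0$,
$$\sum_{t=1}^nx_{t+j}x_t'=\Phi_*^j+O_p(\delta),\qquad\sum_{t=1}^nx_{t-1}e_t'=O_p(\delta).\tag{7.6}$$
By (7.5), the centred vectors $K^{-1/2}s_{t-1}$ and $e_t$ therefore form a basis of $\mathcal W$ with Gram matrix $I+O_p(\delta)$. In particular, with probability tending to one, $\dim\mathcal S=q$ and $\dim\mathcal A=pk$.

By (7.1), $Q^{-1}=O_p(1)$. The columns of
$$F=\big(\tau,\ (I-P)DH(nQ)^{-1/2}\big)$$
are an orthonormal basis of $\mathcal R$. Note that $H=\mathsf EO$ for a $\mathcal G$-measurable $O$ with orthonormal columns. If $L$ is any cyclic shift, $L'(I-P)D$ has bounded entries. Lemma 5 then bounds the conditional $L^2$ norms of $(L\mathsf E)'(I-P)DH$ and $\sqrt n(L\mathsf E)'\tau$ by a constant, uniformly in $L$. Summing again with (7.4), and using (7.5) and (7.6), we obtain
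$$\|P_{\mathcal W}F\|=O_p(\delta),\qquad\|P_{\mathcal S}H\|=O_p(\delta).\tag{7.7}$$

Multiplying (2.1) by $\alpha_\perp'$ and summing shows that the centred partial sums $\sum_{s<t}\eta_s$ lie in $\mathcal B$. Thus $\mathcal S+\mathcal R\subset\mathcal B$. With probability tending to one, the left side has dimension $q+m+1=pk+1\ge\dim\mathcal B$. Hence $\mathcal B=\mathcal S+\mathcal R$.

We next show that, with probability tending to one,
$$\|P_{\mathcal A}u\|\ge c\|u\|\quad\text{for all }u\in\mathcal S.\tag{7.8}$$
For a unit vector $a$, let $u$ and $v$ be the centred versions of $a'K^{-1/2}s_{t-1}$ and $a'K^{-1/2}\Delta s_t$. Then $v\in\mathcal A$. Up to errors of norm $O_p(\delta)$, uniformly in $a$, these vectors equal $u^\circ=(a'x_{t-1})_t$ and $v^\circ=(a'\Delta x_t)_t$. Periodicity gives $\langle u^\circ,v^\circ\rangle=-\|v^\circ\|^2/2$.

Fix $j$ with $C\varrho^j\le1/4$ in (7.4). The triangle inequality and (7.6) give
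$$j^2\|v^\circ\|^2\ge\sum_t\{a'(x_{t+j}-x_t)\}^2\ge3/2-O_p(\delta).$$
Since $\|u^\circ\|=1+O_p(\delta)$, we get $|\langle u,v\rangle|/(\|u\|\|v\|)\ge1/(2j)-O_p(\delta)$. This proves (7.8).

**Step 3: the small eigenvalues.** By (7.7), the orthogonal complement of $\mathcal S$ in $\mathcal B$ has an orthonormal basis $F_1=(I-P_{\mathcal S})F\{I+O_p(\delta^2)\}$, and
$$\|P_{\mathcal A}F_1\|=O_p(\delta),\qquad H'F_1=H'F+O_p(\delta^2).\tag{7.9}$$
On $\mathcal A$, the operator $P_{\mathcal A}P_{\mathcal B}P_{\mathcal A}$ has eigenvalues $\hat\lambda_1,\dots,\hat\lambda_p$, together with $p(k-1)$ ones. It equals $M_1+M_2$, where
$$M_1=P_{\mathcal A}P_{\mathcal S}P_{\mathcal A},\qquad M_2=P_{\mathcal A}F_1F_1'P_{\mathcal A}.$$
By (7.8), $M_1$ has $q$ eigenvalues of size at least $c^2$, and its kernel $\mathcal N\subset\mathcal A$ has dimension $m$. Also $M_2\succeq0$ and $\|M_2\|=O_p(\delta^2)$. Weyl's inequalities prove (i). They also show that $\hat\Lambda=\operatorname{diag}(\hat\lambda_{r+1},\dots,\hat\lambda_p)=O_p(\delta^2)$.

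Now $M_1\hat H=\hat H\hat\Lambda-M_2\hat H=O_p(\delta^2)$, so $\|(I-P_{\mathcal N})\hat H\|=O_p(\delta^2)$. By (7.7), $H'M_1H=O_p(\delta^2)$, so $\|(I-P_{\mathcal N})H\|=O_p(\delta)$. Both frames have $m=\dim\mathcal N$ columns. Hence $\|\hat H\hat O-H\|=O_p(\delta)$ for some orthogonal $\hat O$.

Since $\hat H'M_1\hat H=O_p(\delta^4)$, it follows from (7.9) that
$$\hat O'\hat\Lambda\hat O=H'M_2H+O_p(\delta^3)=H'FF'H+O_p(\delta^3).$$
As $nH'FF'H=gg'+N'Q^{-1}N$, taking traces proves (ii). Part (iii) follows from (7.1) with $u=x^{-1/2}$ and Markov's inequality. $\square$

### 7.3 Proof of Theorem 2

The next lemma is a form of the criteria of Hahn and Klass (1980) and Maller (1993). We prove the version needed.

**Lemma 8.** *(i) If $\eta_1\in\mathrm{GDAN}$, then $\max_t\|h_t\|\to0$ in probability.*

*(ii) Otherwise there are $c>0$, vectors $\theta_n$ and numbers $\nu_n$ such that, for infinitely many $n$, the variable $\xi=\theta_n'\eta_1-\nu_n$ satisfies*
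$$n\Pr(\xi>1)\ge c,\qquad nE(\xi^2\wedge1)\le1/c.\tag{7.10}$$

*Proof.* Put $\eta^\circ=\eta_1-\eta_2$. We use the symmetrization inequality $\Pr(|X-\operatorname{med}X|>x)\le2\Pr(|X-X^*|>x)$, where $X^*$ is an independent copy of $X$.

(i) A sum of $n$ independent copies of $A_n\eta^\circ$ converges to $N(0,2I)$. The summands form a null array, since the $n$th powers of their non-negative characteristic functions converge to a positive limit. The normal convergence criterion (Kallenberg, 2002, Theorem 5.15) gives $n\Pr(\|A_n\eta^\circ\|>\epsilon)\to0$ for every $\epsilon>0$, and
$$nE\{A_n\eta^\circ(A_n\eta^\circ)'1(\|A_n\eta^\circ\|\le1)\}\to2I.$$
By Chebyshev's inequality and the analogue of (7.3),
$$A_n\sum_t(\eta_t-\bar\eta)(\eta_t-\bar\eta)'A_n'\succeq\{1/2-o_p(1)\}I.$$
By symmetrization, $\max_t\|A_n(\eta_t-\bar\eta)\|\to0$ in probability. These two facts give (i).

(ii) Let $\psi_n(\theta)=nE\{(\theta'\eta^\circ)^2\wedge1\}$. By Condition 1(ii), the set $\{\psi_n\le1\}$ is a compact neighbourhood of zero for large $n$. Choose $m$ of its points as the rows of a matrix $\Theta_n$, so as to maximize $|\det\Theta_n|$. By Cramer's rule, $\psi_n(\Theta_n'u)>1$ whenever $\|u\|_\infty=2$.

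Let $\zeta_n$ be $\Theta_n\eta_1$ minus its vector of coordinate medians. By symmetrization, each coordinate satisfies $nE(\zeta_{ni}^2\wedge1)\le2$. If $\limsup n\Pr(|\zeta_{ni}|>\epsilon)>0$ for some $i$ and some $\epsilon\in(0,1]$, then (7.10) holds with $\xi=\pm\zeta_{ni}/\epsilon$.

Suppose instead that $n\Pr(\|\zeta_n\|>\epsilon)\to0$ for all $\epsilon>0$. The matrices $\Sigma_n=n\operatorname{Cov}\{\zeta_n1(\|\zeta_n\|\le1)\}$ are bounded. They are also bounded below, because
$$1<\psi_n(\Theta_n'u)\le2u'\Sigma_nu+o(1)\quad\text{uniformly over }\|u\|_\infty=2.$$
The Lindeberg–Feller theorem then gives $\eta_1\in\mathrm{GDAN}$ with $A_n=\Sigma_n^{-1/2}\Theta_n$, a contradiction. $\square$

For a centred unit vector $h$, define
$$t(h)=\sqrt n\,\frac{h'(I-P)Dh}{\|(I-P)Dh\|}.$$
By (2.2), $T(H)\ge t(h)^2$ whenever $h$ lies in the column space of $H$. The next lemma shows that a few large shocks early in the sample make $t(h)$ very negative.

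**Lemma 9.** *If $\eta_1\notin\mathrm{GDAN}$, there are $c_1,C>0$ such that, for all large integers $\ell$,*
$$\limsup_n\Pr\{t(h)\le-c_1\ell\text{ for some unit }h\text{ in the column space of }H\}\ge e^{-C\ell\log\ell}.$$

*Proof.* Work along the sequence in (7.10). Put $\xi_t=\theta_n'\eta_t-\nu_n$ and $n_0=\lfloor n/\ell^2\rfloor$. Consider the event that $\xi_t>1$ at exactly $\ell$ dates, all in $\{1,\dots,n_0\}$, and $|\xi_t|\le1$ at all other dates. Its probability is
$$\binom{n_0}{\ell}\Pr(\xi>1)^\ell\{1-\Pr(|\xi|>1)\}^{n-\ell},$$
whose lower limit is at least $(c/\ell^2)^\ell e^{-1/c}/\ell!$.

Condition on this event, on the set $\mathcal I$ of the $\ell$ dates, and on the values at those dates. The other $\xi_t$ are then i.i.d. For large $n$ their second moment is at most $2/(cn)$, so their mean $\mu_n$ tends to zero.

Put $d_t=\xi_t-\mu_n$ and $b^2=8/c$. By the inequalities of Kolmogorov and Markov, with conditional probability at least $1/2$,
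$$\max_{t\le n}\Big|\sum_{s\le t,\ s\notin\mathcal I}d_s\Big|\le b,\qquad\sum_{s\notin\mathcal I}d_s^2\le b^2.$$
Assume these bounds. Let $J=\sum_{s\in\mathcal I}d_s$. For large $n$ all its terms are positive and $J\ge\ell/2$.

Define $z_t=\sum_{s<t}d_s-J$ for $1\le t\le n+1$. Then $z_1=-J$ and $|z_t|\le b+J1(t\le n_0)$. Write $d$ and $z$ for the vectors indexed by $t\le n$. Since $d_t=z_{t+1}-z_t$,
$$d'z=\tfrac12(z_{n+1}^2-z_1^2-\|d\|^2)\le\tfrac12(b^2-J^2).$$
The sequence $Pz$ is affine in $t$ and bounded by $4(b+J/\ell^2)$. The partial sums of $d$ are bounded by $J+b$. Summation by parts therefore gives
$$|d'Pz|\le12(b+J/\ell^2)(J+b).$$
For $\ell$ large in terms of $b$, we conclude that
$$d'(I-P)z\le-J^2/4,\qquad\|d\|^2\le2J^2,\qquad\|z\|^2\le2n(4b^2+1)J^2/\ell^2.$$

Let $h$ be $d$ after centring and normalizing. It lies in the column space of $H$, and $(I-P)Dh$ is a positive multiple of $(I-P)z$. Thus
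$$t(h)\le\frac{\sqrt n\,d'(I-P)z}{\|d\|\|z\|}\le-\frac{\ell}{8\sqrt{4b^2+1}}.\qquad\square$$

**Lemma 10.** *There is $c>0$ with $\Pr(T_\infty\ge x)\le e^{-cx}$ for all large $x$.*

*Proof.* We use the method of mixtures; see de la Peña, Lai and Shao (2009). Let $Z=(1,\phi,B')'$, $M=\int ZZ'$ and $Y=\int Z\,dB'$. Then $T_\infty\le\operatorname{tr}(Y'M^{-1}Y)$ and $\det M=\det Q_\infty$.

For every fixed matrix $\Pi$, the variable $\exp\{\operatorname{tr}(\Pi'Y)-\tfrac12\operatorname{tr}(\Pi'M\Pi)\}$ has mean at most one. Integrating over independent $N(0,1/\lambda)$ entries of $\Pi$ gives
$$E\Big[\det(I+M/\lambda)^{-m/2}\exp\big\{\tfrac12\operatorname{tr}\big(Y'(M+\lambda I)^{-1}Y\big)\big\}\Big]\le1.$$

Let $0<u<1$. Lemma 7 and (7.1) imply $\Pr\{\lambda_{\min}(Q_\infty)<u\}\le Cu$. Also $\Pr(\operatorname{tr}M>1/u)\le Cu$. Outside these two events, $M\succeq\lambda I$ with $\lambda=u^{2m+1}$, and so $T_\infty\le2\operatorname{tr}\{Y'(M+\lambda I)^{-1}Y\}$. Markov's inequality now yields
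$$\Pr(T_\infty\ge x)\le Cu+(2u^{-2m-2})^{m(m+2)/2}e^{-x/4}.$$
Take $u=e^{-c'x}$ with $c'$ small. $\square$

*Proof of Theorem 2.* Suppose (a) holds. By Lemma 8(i), every subsequence has a further subsequence along which $\max_t\|h_t\|\to0$ almost surely. Applying Lemma 7 given $\mathcal G$ shows that the conditional law of $T(H)$ converges, in probability, to the law of $T_\infty$. Theorem 1(ii) gives (b). The portmanteau theorem shows that (b) implies (c).

If (a) fails, apply Theorem 1(ii) and Lemma 9 with $\ell=\lceil\sqrt{x+2}/c_1\rceil$. This gives the first inequality of (3.1), and Lemma 10 gives the second. Together they contradict (c). $\square$

### 7.4 Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Let $p_n$ be (2.3) with $\hat H$ replaced by $H$ and $LR_n(r)$ replaced by $T(H)$. The conditional law of $T(H_\pi)$ given the data is the conditional law of $T(H)$ given $\mathcal G$. Adding the uniform variable makes this law continuous. Hence $p_n$ is exactly uniform, conditionally on $V$ being invertible.

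The function $T$ is unchanged when a frame is multiplied on the right by an orthogonal matrix. So Theorem 1(ii) and Lemma 6, applied given the data, show that
$$\omega_n=|T(\hat H_\pi)-T(H_\pi)|+|LR_n(r)-T(H)|=O_p(n^{-1/2}).$$
Integrating over $U^*$ gives
$$E|\hat p_n(r)-p_n|\le E\min(1,n^{1/4}\omega_n)+o(1)\to0,$$
which proves (i).

For $j<r$, Theorem 1(i) gives $LR_n(j)\ge cn$ with probability tending to one. The permuted statistic is $O_p(1)$ by (7.1), which holds for every frame. This proves (ii). Part (iii) follows from $\omega_n=o_p(1)$ and the conditional convergence established in the proof of Theorem 2. $\square$

*Proof of Theorem 4.* Modulo the regressors $1$, $t$ and the lagged differences, $\Delta y_t$ equals $\varepsilon_t$ and $(1-\sum_i\Gamma_i)y_{t-1}$ equals $\sum_{s<t}\varepsilon_s$. Condition 1(i) implies $1-\sum_i\Gamma_i>0$.

Let $F_0=(I-P)DH(nQ)^{-1/2}$. By (7.7), $\mathcal S$ and $\tau$ are asymptotically orthogonal, and the projections of $H$ and $F_0$ on those regressors are $O_p(\delta)$. The partial correlation of $\Delta y_t$ and $y_{t-1}$ is therefore $H'F_0+O_p(\delta^2)$. Hence
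$$t_n=N/\sqrt Q+o_p(1)=t(H)+o_p(1).$$

Lemmas 7 and 8(i) show that (a) implies (b), and (b) implies (c) by the portmanteau theorem. If (a) fails, Lemma 9 and the identity $t(-H)=t(H)$ give $\limsup_n\Pr(t_n<-x)\ge e^{-Cx\log x}$ for large $x$. But Lemma 10 gives $\Pr(t_\infty\le-x)\le\Pr(T_\infty\ge x^2)\le e^{-cx^2}$. So (c) fails. $\square$
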